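\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pol}{\mathrm{Pol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Koszul Modules of Maximal Rank]{Koszul Modules of Maximal Rank and Syzygies of Nonspecial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hilbert function of the Koszul module of a general $(3n-4)$-dimensional subspace of $\bigwedge^2\C^n$: the defining map has maximal rank in every degree. As an application, we find all graded Betti numbers of a general line bundle of degree $\lfloor (3g-1)/2\rfloor$ on a general curve of any genus $g\geq 15$. For subspaces of arbitrary dimension, we prove a vanishing theorem whose hypothesis is within a factor $3/2$ of the necessary one.
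\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper concerns the maximal rank problem for Koszul modules. We solve it for subspaces of dimension $3n-4$, using residues along the universal divisor on the projective line. We then deduce the Betti table of a general nonspecial curve of degree close to $3g/2$.\smallskip

Let $V$ be a complex vector space of dimension $n$ and let $K\subseteq\bigwedge^2V$ be a subspace of dimension $m$. For $q\geq 0$, the Koszul differential restricts to a map
$$\delta_q\;:\;K\otimes\Sym^qV\to Z_q:=\mathrm{Ker}\left(V\otimes\Sym^{q+1}V\to\Sym^{q+2}V\right).$$
The cokernels $W_q(V,K)$ are the graded pieces of the \emph{Koszul module} of Papadima and Suciu \cite{PS}. Such modules compute Chen ranks of groups as well as syzygies of projective varieties, see the survey \cite{farkas}. We have
$$\dim Z_q=\mu(n,q)\binom{n+q-1}{q},\qquad\text{where}\quad\mu(n,q):=\frac{(n-1)(n+q)}{q+2},$$
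so $W_q(V,K)$ can vanish only if $m\geq\mu(n,q)$. For general $K$, the module has finite length precisely when $m\geq 2n-3$. In this range, the \emph{maximal rank problem} asks whether each $\delta_q$ is injective or surjective.\smallskip

The case $m=2n-3$ is a theorem of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}, \cite{AFPRW2}. They show that $\delta_{n-3}$ is an isomorphism for general $K$, and from a special such $K$ they recover Voisin's Theorem on general canonical curves \cite{V1}, \cite{V2}. Much less is known for larger $m$. The case $m=2n-2$, which amounts to $W_{n-4}(V,K)=0$, is the subject of a conjecture of Aprodu, Farkas, Raicu and Suciu, who observe that it fails for $n=5$, \cite[Conj.\ 1.7 and \S 8]{AFRS}. Our main result gives a second value of $m$, linear in $n$, for which the answer is positive without exceptions.

\begin{thm}\label{main}
Let $n\geq 6$ and let $K\subseteq\bigwedge^2V$ be a general subspace of dimension $3n-4$. Then $\delta_q$ is injective for $2q\leq n-6$ and surjective for $2q\geq n-5$. Thus $W_q(V,K)=0$ if $2q\geq n-5$, and otherwise
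$$\dim W_q(V,K)=(q+1)\binom{n+q}{q+2}-(3n-4)\binom{n+q-1}{q}.$$
\end{thm}

The proof exhibits an explicit subspace with these properties. This subspace is a limit of spans of secant lines to a rational normal curve, which leads to an application to curves. Let $L$ be a globally generated, nonspecial line bundle of degree $g+r$ on a curve $C$ of genus $g$. Then $\KK_{p,j}(C,L)=0$ for $j\geq 3$, and for $1\leq p\leq r$ we have
\begin{equation}\label{euler}
\dim\KK_{p,1}(C,L)-\dim\KK_{p-1,2}(C,L)=\chi_p:=p\binom{r}{p+1}-g\binom{r-1}{p-1}.
\end{equation}
The resolution is called \emph{natural} if, for each $p$, one of the two groups in (\ref{euler}) is zero. For general $(C,L)$, the condition for $p=1$ is part of the maximal rank theorem of Ballico and Ellia \cite{BE}. Published results on the entire Betti table concern, to our knowledge, degrees at least $2g-2$. Farkas and Kemeny proved the generic Secant Conjecture and showed that the resolution is natural in degree $2g-2$ when $g$ is odd, \cite{FK1}, \cite{FK2}. For even $g$ this last statement is open; see \cite{PW} for computations with $g\leq 30$. Large degrees are treated in \cite{LLP}.

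\begin{thm}\label{curves}
Let $C$ be a general curve of genus $g$ and let $L$ be a general line bundle of degree $g+r$. Let $1\leq p\leq r-5$.
\begin{enumerate}
\item If $r\leq 3p+2$ and $g\geq 3(r-p)-1$, then $\KK_{p,1}(C,L)=0$.
\item If $r\geq 3p+3$ and $g\leq 3(r-p)-1$, then $\KK_{p-1,2}(C,L)=0$.
\end{enumerate}
\end{thm}

For $r=3p+2$ in (1) and for $r=3p+3$ in (2), the theorem covers every genus permitted by (\ref{euler}), apart from the single genus with $\chi_p=0$. The two vanishings fit together as follows.

\begin{cor}\label{natural}
Let $r\geq 7$ and $-1\leq g-3\lceil 2r/3\rceil\leq 2$. Then a general line bundle $L$ of degree $g+r$ on a general curve $C$ of genus $g$ has a natural resolution. More precisely,
$$\KK_{p,1}(C,L)=0\ \text{ for }\ p\geq\lfloor r/3\rfloor,\qquad\KK_{p,2}(C,L)=0\ \text{ for }\ p\leq\lfloor r/3\rfloor-2.$$
In particular, the resolution is natural in degree $\lfloor(3g-1)/2\rfloor$ for every $g\geq 15$.
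\end{cor}

We do not solve the maximal rank problem for arbitrary $m$. In particular, our method settles neither the case $m=2n-2$ nor that of paracanonical curves of even genus. In general it gives the following approximation.

\begin{thm}\label{general}
Let $0\leq q\leq n-4$. If $K\subseteq\bigwedge^2V$ is a general subspace of dimension
$$m\geq\tfrac54\,\mu(n,q)+\tfrac12(n-1),$$
then $W_q(V,K)=0$. This holds in particular if $m\geq\frac32\mu(n,q)$.
\end{thm}

The proofs have two steps. We regard $V^\vee$ as a space of polynomials in one variable, so that $W_q(V,K)^\vee$ becomes a space of polynomials in $q+2$ variables. The first step, in Section \ref{sec1}, bounds the number of \emph{quasi-invariant} polynomials of given degree in each variable. Quasi-invariants were introduced by Chalykh and Veselov \cite{CV}. Those of the symmetry type we need are described by integrals in \cite{BM}, and related residue formulas appear in \cite{FV}. We use residues to turn a quasi-invariant into a section of a vector bundle on $\PP^{q+2}$. The presentation of this bundle is closely related to the syzygies of powers of binary forms studied in \cite{RSWY}. We count its sections by resolving an exterior power, so that only line bundles on projective space intervene. Arguments of this kind occur in Kemeny's proof of Voisin's Theorem \cite{kemeny}; see also \cite{park}.\smallskip

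Imposing the required quasi-invariance directly would take a subspace of dimension $4n-10$. In the second step, in Section \ref{sec2}, we show that $3n-4$ of these conditions already imply the rest. The application to curves is given in Section \ref{sec3}.

\subsection{Preliminaries}
The ground field is $\C$. We write $\Pol_d$ for the space of polynomials in $t$ of degree at most $d$. The monic polynomials $f=\prod_{i=1}^N(t-z_i)$ form an affine chart of the space $\PP^N$ of lines in $\Pol_N$. Restriction to this chart identifies $\HH^0(\PP^N,\OO(d))$ with the symmetric polynomials in $z_1,\dots,z_N$ of degree at most $d$ in each variable.\smallskip

An exact sequence $0\to F_1\to F_2\to F_3\to 0$ of vector bundles induces exact sequences
\begin{equation}\label{wedge}
0\to\Sym^jF_1\to\dots\to F_1\otimes\bigwedge^{j-1}F_2\to\bigwedge^jF_2\to\bigwedge^jF_3\to 0,
\end{equation}
see \cite[\S V]{ABW}. If $F_1=\OO$, it also induces exact sequences
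\begin{equation}\label{sym}
0\to\Sym^{j-1}F_2\to\Sym^jF_2\to\Sym^jF_3\to 0.
\end{equation}
An exact sequence of sheaves $0\to\mathcal C_\ell\to\dots\to\mathcal C_0\to\mathcal F\to 0$ stays exact on global sections provided that $\HH^j(\mathcal C_i)=0$ for all $i$ and all $1\leq j\leq\ell$. This is seen by splitting it into short exact sequences.\smallskip

Let $L$ be globally generated and nonspecial on a smooth curve $C$, and let $M_L$ be the kernel of $\HH^0(L)\otimes\OO_C\to L$. By \cite{lazarsfeld},
$$\KK_{p,1}(C,L)\simeq\HH^0(\textstyle\bigwedge^pM_L\otimes L)/\bigwedge^{p+1}\HH^0(L),\qquad\KK_{p-1,2}(C,L)\simeq\HH^1(\bigwedge^pM_L\otimes L).$$
Formula (\ref{euler}) follows from this and Riemann--Roch.

\section{Quasi-invariants of Bounded Degree}\label{sec1}

Fix integers $N\geq 2$ and $k\geq 1$. Let $R(N,k)$ be the space of polynomials $F(z_1;z_2,\dots,z_N)$ which are symmetric in $z_2,\dots,z_N$ and have degree at most $k$ in each variable. For $F\in R(N,k)$ set
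$$F_i:=F(z_i;z_1,\dots,\widehat{z_i},\dots,z_N).$$
Permuting the variables permutes the $F_i$, and $F$ is symmetric if and only if $F_1=F_2$. We call $F$ \emph{$c$-quasi-invariant} if $(z_1-z_2)^{2c+1}$ divides $F_1-F_2$. In this case $(z_i-z_j)^{2c+1}$ divides $F_i-F_j$ for all $i\neq j$. Every $F$ is $0$-quasi-invariant. Define
$$Q_c(N,k):=\{F\in R(N,k)\;|\;F\text{ is $c$-quasi-invariant}\}\,/\,\{F\in R(N,k)\;|\;F\text{ is symmetric}\}.$$
Our aim in this section is to bound the dimension of $Q_c(N,k)$ for $c\geq 1$.\smallskip

On $\PP^N$, consider the bundles
$$\mathcal A:=\Pol_{(c+1)N-2}\otimes\OO(c+1),\qquad\mathcal B:=\Pol_{cN}\otimes\OO(c).$$
For $f\in\Pol_N$ and $b\in\Pol_{cN}$, the terms of degree $(c+1)N-1$ in $fb'-cf'b$ cancel. As this expression is linear in $f$, it defines a morphism $\partial:\mathcal B\to\mathcal A$. Note that
\begin{equation}\label{exact}
d\left(\frac{b}{f^c}\right)=\frac{fb'-cf'b}{f^{c+1}}\,dt.
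\end{equation}
Set $\mathcal E:=\mathrm{Coker}(\partial)$.

\begin{lem}\label{bundle}
We have an exact sequence of vector bundles
$$0\to\OO\xrightarrow{f^c}\mathcal B\xrightarrow{\partial}\mathcal A\to\mathcal E\to 0.$$
The bundle $\mathcal E$ has rank $N-1$ and determinant $\OO((2c+1)(N-1))$.
\end{lem}
\begin{proof}
By (\ref{exact}), for every nonzero $f\in\Pol_N$ the kernel of $\partial$ on the fibre over $[f]$ is the line spanned by $f^c$. Hence $\partial$ has constant rank and the sequence is exact. The rank of $\mathcal E$ is $((c+1)N-1)-cN=N-1$. Its degree is $(c+1)((c+1)N-1)-c(cN+1)=(2c+1)(N-1)$.
\end{proof}

The next lemma relates quasi-invariants to $\mathcal E$.

\begin{lem}\label{residue}
There is an injective linear map $Q_c(N,k)\to\HH^0(\PP^N,\mathcal E^\vee(k))$.
\end{lem}
\begin{proof}
Let $F\in R(N,k)$ be $c$-quasi-invariant and let $h\in\Pol_{(c+1)N-2}$. For distinct $z_1,\dots,z_N$ and $f=\prod(t-z_i)$, define
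$$\rho_i(h):=\mathrm{Res}_{t=z_i}\frac{h\,dt}{f^{c+1}},\qquad\lambda_F(h):=\sum_{i=1}^NF_i\,\rho_i(h).$$
Then $\lambda_F(h)$ is a symmetric rational function of $z_1,\dots,z_N$ which is regular off the diagonals.\smallskip

We claim that it is a polynomial. Work near a general point of the diagonal $z_1=z_2$. The functions $\rho_i(h)$ for $i\geq 3$ are regular there. So is $\rho_1(h)+\rho_2(h)$, being an integral over a fixed contour. Further,
$$\rho_1(h)=\frac{1}{c!}\,\frac{\partial^c}{\partial t^c}\left(\frac{h}{\prod_{i\geq 2}(t-z_i)^{c+1}}\right)\Big|_{t=z_1}$$
has a pole of order at most $2c+1$ along $z_1=z_2$. Therefore
$$\lambda_F(h)=(F_1-F_2)\rho_1(h)+F_2\big(\rho_1(h)+\rho_2(h)\big)+\sum_{i\geq 3}F_i\,\rho_i(h)$$
is regular at our point, and the claim follows by symmetry.\smallskip

Now fix distinct $z_2,\dots,z_N$ and let $z_1\to\infty$. For $i\geq 2$, integration over a small circle around $z_i$ gives $\rho_i(h)=O(|z_1|^{-c-1})$. The form $h\,dt/f^{c+1}$ is regular at infinity, so $\sum_i\rho_i(h)=0$ and the same estimate holds for $\rho_1(h)$. Thus $\lambda_F(h)$ has degree at most $k-c-1$ in each variable. In other words, $\lambda_F$ is a morphism $\mathcal A\to\OO(k)$. Exact forms have no residues, so $\lambda_F\circ\partial=0$ by (\ref{exact}). Hence $\lambda_F\in\HH^0(\mathcal E^\vee(k))$.\smallskip

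If $F$ is symmetric then $\lambda_F=0$, since the residues sum to zero. Conversely, suppose $\lambda_F=0$. At a point with distinct coordinates take $h=f^{c+1}/((t-z_1)(t-z_2))$. This gives $F_1=F_2$ at that point, so $F$ is symmetric.
\end{proof}

It remains to count sections.

\begin{prop}\label{count}
Let $c\geq 1$ and set $a:=(c+1)N-1$. Then $Q_c(N,k)=0$ for $k\leq cN$. Further,
\begin{align*}
\dim Q_c(N,cN+1)&\leq\binom{a}{N-2},\\
\dim Q_c(N,cN+2)&\leq(N+1)\binom{a}{N-2}-(cN+1)\binom{a}{N-3}.
\end{align*}
\end{prop}
\begin{proof}
Set $e:=(2c+1)(N-1)$ and $\mathcal T:=\mathcal B/\OO$. By Lemma \ref{bundle} we have $\mathcal E^\vee(k)\simeq(\bigwedge^{N-2}\mathcal E)(k-e)$. Applying (\ref{wedge}) to $0\to\mathcal T\to\mathcal A\to\mathcal E\to 0$, we obtain a resolution
$$0\to\mathcal C_{N-2}\to\dots\to\mathcal C_0\to\mathcal E^\vee(k)\to 0,\qquad\mathcal C_i:=\Sym^i\mathcal T\otimes\bigwedge^{N-2-i}\mathcal A\otimes\OO(k-e).$$
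Put $\nu:=k-e+(N-2)(c+1)=k-cN-1$. By (\ref{sym}), there are exact sequences
$$0\to\OO(\nu-i-c)^{\oplus u_i}\to\OO(\nu-i)^{\oplus v_i}\to\mathcal C_i\to 0,\qquad v_i=\binom{cN+i}{i}\binom{a}{N-2-i},$$
with $u_0=0$. Line bundles on $\PP^N$ have no cohomology in degrees $1,\dots,N-1$. Hence $\HH^j(\mathcal C_i)=0$ for $1\leq j\leq N-2$, and the resolution stays exact on global sections. Thus
$$h^0(\mathcal E^\vee(k))=\sum_{i=0}^{N-2}(-1)^i\Big(v_i\,h^0(\OO(\nu-i))-u_i\,h^0(\OO(\nu-i-c))\Big).$$
This is zero for $\nu<0$, is $v_0$ for $\nu=0$, and is $(N+1)v_0-v_1$ for $\nu=1$. We conclude by Lemma \ref{residue}.
\end{proof}

\begin{rem}
Through Lemma \ref{dual} below, the vanishing for $c=1$ is the vanishing theorem for Weyman modules proved in \cite{AFPRW}. Theorem \ref{main} uses the case $c=2$.
\end{rem}

\section{The Maximal Rank Theorem}\label{sec2}

In this section we prove Theorems \ref{main} and \ref{general}. Throughout, set
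$$k:=n-1,\qquad N:=q+2,$$
so that $\mu(n,q)=k(k+N-1)/N$. Choose an identification $V^\vee=\Pol_k$. Then $(V^{\otimes N})^\vee$ is the space of polynomials in $z_1,\dots,z_N$ of degree at most $k$ in each variable. Likewise, $(\bigwedge^2V)^\vee$ is the space $\Lambda_0$ of antisymmetric polynomials in $z_1,z_2$ with the same degree bound. Write $K^\perp\subseteq\Lambda_0$ for the annihilator of $K$. For $F\in R(N,k)$, we view $F_1-F_2$ as a polynomial in $z_3,\dots,z_N$ with coefficients in $\Lambda_0$.

\begin{lem}\label{dual}
The space $W_q(V,K)^\vee$ is the quotient of
$$\{F\in R(N,k)\;|\;\text{all coefficients of $F_1-F_2$ lie in $K^\perp$}\}$$
by the subspace of symmetric polynomials.
\end{lem}
\begin{proof}
We have $(V\otimes\Sym^{N-1}V)^\vee=R(N,k)$, and $(\Sym^NV)^\vee$ is the subspace of symmetric polynomials. So $Z_q^\vee$ is the quotient of the former by the latter. Up to sign, the Koszul differential sends $(v\wedge w)\otimes s$ to $v\otimes ws-w\otimes vs$. Its transpose is $F\mapsto F_1-F_2$.
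\end{proof}

Let $\Lambda_j\subseteq\Lambda_0$ be the subspace of polynomials divisible by $(z_1-z_2)^{2j+1}$. It is zero if $2j+1>k$. For $2j+1\leq k$ we have an exact sequence
$$0\to\Lambda_{j+1}\to\Lambda_j\xrightarrow{\tau_j}\Pol_{2k-2-4j}\to 0,\qquad\tau_j(\Phi):=\frac{\Phi}{(z_1-z_2)^{2j+1}}\Big|_{z_1=z_2=t},$$
because a symmetric polynomial which vanishes on $z_1=z_2$ is divisible by $(z_1-z_2)^2$. If $F$ is $j$-quasi-invariant, we may apply $\tau_j$ to the coefficients of $F_1-F_2$. This gives a polynomial
$$T_j(F)\in\C[t,z_3,\dots,z_N],$$
which is symmetric in $z_3,\dots,z_N$ and has degree at most $k$ in each of them. It is zero if and only if $F$ is $(j+1)$-quasi-invariant. Set $\phi:=\prod_{i=3}^N(t-z_i)$, a monic polynomial of degree $q$ in $t$.

\begin{lem}\label{divisible}
If $F$ is $j$-quasi-invariant, then $\phi^j$ divides $T_j(F)$.
\end{lem}
\begin{proof}
We may assume $N\geq 3$ and $j\geq 1$. Set $d:=2j+1$, $u:=z_1-z_2$ and $v:=z_2-z_3$. Write $F_1-F_2=Au^d$ and $F_2-F_3=Bv^d$. Then $Au^d+Bv^d=F_1-F_3$ is divisible by $(u+v)^d$. Use $u,v,z_3,\dots,z_N$ as coordinates. Fix $s<j$ and a monomial in $z_3,\dots,z_N$, and let $A_s,B_s\in\C[u,v]$ be the parts of degree $s$ of its coefficients in $A,B$. Then $A_su^d+B_sv^d$ is divisible by $(u+v)^d$, and has at most $2(s+1)<d$ terms.

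A nonzero polynomial in one variable with $\ell$ terms has no nonzero root of multiplicity $\geq\ell$, by the Vandermonde determinant. Setting $v=1$, we get $A_su^d+B_sv^d=0$. Since $s<d$, this forces $A_s=0$. Thus $A$ lies in the ideal $(u,v)^j$. Setting $u=0$, we see that $(t-z_3)^j$ divides $T_j(F)$. The lemma follows by symmetry.
\end{proof}

The following observation allows us to omit conditions.

\begin{lem}\label{gap}
Let $G\in\C[t,z_3,\dots,z_N]$ have degree at most $k$ in each $z_i$. Suppose that
$$G=G'+t^\gamma G'',\qquad\deg_tG'<\alpha,\qquad\gamma\geq\alpha+k.$$
If $\phi^j$ divides $G$, then it divides both $G'$ and $G''$.
\end{lem}
\begin{proof}
Let $\theta:=t\,\partial/\partial t$, and fix $i\geq 3$ and $0\leq s<j$. Then $\theta^sG$ vanishes on $t=z_i$. After substituting $t=z_i$, the polynomial $\theta^sG'$ has degree less than $\alpha+k$ in $z_i$, whereas $\theta^s(t^\gamma G'')$ is divisible by $z_i^{\alpha+k}$. Hence both vanish on $t=z_i$. As this holds for all $s<j$, both $G'$ and $G''$ are divisible by $(t-z_i)^j$.
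\end{proof}

We now construct the subspace needed for Theorem \ref{main}. Assume $k\geq 5$ and set
$$\alpha:=\left\lfloor\frac{k-5}{2}\right\rfloor,\qquad\beta:=\left\lceil\frac{k-5}{2}\right\rceil.$$
An element of $\Pol_{2k-6}$ has $\alpha+k+\beta$ coefficients. Define $K_0\subseteq\bigwedge^2V$ by
$$K_0^\perp:=\{\Phi\in\Lambda_1\;|\;\text{the coefficient of $t^i$ in $\tau_1(\Phi)$ is zero for }\alpha\leq i<\alpha+k\}.$$
Then $\dim K_0=(2k-1)+k=3n-4$.

\begin{prop}\label{explicit}
For $K=K_0$, the map $\delta_q$ is surjective if $k\leq 2N$ and injective if $k\geq 2N+1$.
\end{prop}
\begin{proof}
Let $F$ represent an element of $W_q(V,K_0)^\vee$, as in Lemma \ref{dual}. Then $F$ is $1$-quasi-invariant and
$$T_1(F)=G'+t^{\alpha+k}G'',\qquad\deg_tG'<\alpha,\qquad\deg_tG''<\beta.$$
By Lemmas \ref{divisible} and \ref{gap}, $\phi$ divides $G'$ and $G''$. If $k\leq 2N+1=2q+5$, then $\alpha\leq\beta\leq q$. Hence $G'=G''=0$ and
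$$W_q(V,K_0)^\vee\subseteq Q_2(N,k).$$
For $k\leq 2N$ the right hand side is zero by Proposition \ref{count}. This proves surjectivity.\smallskip

The kernels of the maps $\delta_q$ form a submodule of the free module $K_0\otimes\Sym\,V$, so injectivity in one degree implies injectivity in all lower degrees. We may therefore assume $k\in\{2N+1,2N+2\}$. It is enough to show
\begin{equation}\label{target}
\dim W_q(V,K_0)\leq\big(\mu(n,q)-(3k-1)\big)\binom{k+q}{q},
\end{equation}
since the right hand side is $\dim Z_q-\dim(K_0\otimes\Sym^qV)$. Set $D:=\binom{3N-1}{N-2}$.\smallskip

If $k=2N+1$, then $\mu(n,q)=3k$ and the right hand side of (\ref{target}) is $D$. By Proposition \ref{count}, we have $\dim Q_2(N,2N+1)\leq D$, as required.\smallskip

If $k=2N+2$, then $\alpha=q$ and $\beta=q+1$. So $G'=0$ and $G''=\phi\,S$, where $S$ is a symmetric polynomial in $z_3,\dots,z_N$ of degree at most $k-1$ in each variable. Such polynomials form a space of dimension $\binom{k-1+q}{q}=D$, and $S=0$ only if $F$ is $2$-quasi-invariant. Since $\binom{3N-1}{N-3}=\frac{N-2}{2N+2}D$, Proposition \ref{count} gives
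$$\dim W_q(V,K_0)\leq D+(N+1)D-\frac{(2N+1)(N-2)}{2N+2}\,D=\frac{9N+6}{2N+2}\,D.$$
On the other hand, $\mu(n,q)-(3k-1)=\frac{3N+2}{N}$ and $\binom{k+q}{q}=\frac{3N}{2N+2}D$. The product of these is again $\frac{9N+6}{2N+2}D$, which proves (\ref{target}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $k\leq 2N$ reads $2q\geq n-5$. In each degree, maximal rank is an open condition on $K$, and it holds for $K_0$ by Proposition \ref{explicit}. Only finitely many degrees matter, as the Koszul module is generated in degree zero.
\end{proof}

The same argument can be iterated.

\begin{proof}[Proof of Theorem \ref{general}]
Set $c:=\lceil k/N\rceil$, so $c\geq 2$ as $q\leq n-4$. For $0\leq j<c$, put
$$b_j:=\max\{k,\;2k-1-2jN\}.$$
For each such $j$ with $\Lambda_j\neq 0$, we choose an interval $I_j$ among the $2k-1-4j$ exponents $0,\dots,2k-2-4j$. If there are at most $b_j$ exponents, we take all of them. Otherwise we take an interval of $b_j$ exponents which leaves at most $jq$ on either side. This is possible since $2k-1-4j-b_j\leq 2jq$. For $i\in I_j$, extend the functional ``coefficient of $t^i$ in $\tau_j$'' from $\Lambda_j$ to $\Lambda_0$ in any way. Let $K\subseteq\bigwedge^2V$ be the span of all these functionals.\smallskip

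Let $F$ represent an element of $W_q(V,K)^\vee$, and suppose that $F$ is $j$-quasi-invariant for some $j<c$. If $\Lambda_j=0$, then $F$ is symmetric. If not, $T_j(F)$ contains no power $t^i$ with $i\in I_j$. Either $I_j$ consists of all exponents, or Lemmas \ref{divisible} and \ref{gap} apply, with $G'$ and $G''$ of degree less than $jq=\deg_t\phi^j$. In both cases $T_j(F)=0$, so $F$ is $(j+1)$-quasi-invariant. By induction, $F$ is $c$-quasi-invariant. As $k\leq cN$, Proposition \ref{count} gives $W_q(V,K)=0$. The same then holds for any subspace containing $K$, and hence for a general subspace of dimension at least $\sum b_j$.\smallskip

It remains to estimate this sum. Set $x:=k/N>1$ and $y:=\mu(n,q)/k=x+1-1/N$. Then $y\geq c\geq 2$ and $y\geq x+\frac12$. With $J:=\lceil x/2\rceil$, we have
$$\frac1k\sum_{j=0}^{c-1}b_j\leq c+\sum_{j=0}^{J-1}\left(1-\frac{2j}{x}\right)\leq y+\frac{J(x+1-J)}{x}.$$
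If $x\leq 2$, the last fraction equals $1$. If $x>2$, it is at most $\frac{(x+1)^2}{4x}\leq\frac x4+\frac58$. In both cases it is at most $\frac y4+\frac12$. Thus
$$\sum b_j\leq\tfrac54\,\mu(n,q)+\tfrac12k\leq\tfrac32\,\mu(n,q),$$
where the second inequality uses $y\geq 2$.
\end{proof}

\section{Syzygies of Nonspecial Curves}\label{sec3}

We now prove Theorem \ref{curves} by degenerating to a rational normal curve together with $g$ secant lines. We keep the notation of Section \ref{sec2}. For distinct $x,y\in\C$, let $\sigma(x,y)\in\bigwedge^2V$ be the functional $\Phi\mapsto\Phi(x,y)/(x-y)$ on $\Lambda_0$. A choice of $g$ pairs $(x_i,y_i)$ gives a map $\C^g\to\bigwedge^2V$, and hence a map
$$\delta^{(g)}_q\;:\;\C^g\otimes\Sym^qV\to Z_q.$$

\begin{prop}\label{secant}
Let $k\geq 5$, fix $q$, and let the pairs $(x_i,y_i)$ be general. Then $\delta_q^{(g)}$ is surjective if $k\leq 2N$ and $g\geq 3k-1$. It is injective if $k\geq 2N+1$ and $g\leq 3k-1$.
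\end{prop}
\begin{proof}
Adding pairs preserves surjectivity and removing pairs preserves injectivity, so we may assume $g=3k-1$. For $\Phi\in\Lambda_0$, expand
$$\frac{\Phi(t+\eta,t-\eta)}{2\eta}=P_0(t)+\eta^2P_1(t)+O(\eta^4).$$
Here $P_0=\tau_0(\Phi)$, and $P_1=4\tau_1(\Phi)$ whenever $\Phi\in\Lambda_1$. Both polynomials have degree at most $2k-2<g$.

Let $t_1,\dots,t_g$ be the $g$-th roots of unity, set $s:=2k-1-\alpha$, and choose $u_i$ with $u_i^2=t_i^s$. For $\epsilon\neq 0$ and $0\leq a<g$, define
$$\kappa_a(\epsilon):=\frac1g\sum_{i=1}^gt_i^{-a}\,\sigma(t_i+\epsilon u_i,\,t_i-\epsilon u_i).$$
These $g$ vectors arise from the $\sigma(t_i+\epsilon u_i,t_i-\epsilon u_i)$ by an invertible linear substitution. Let $\epsilon\to 0$. For $a\leq 2k-2$, the functional $\kappa_a(\epsilon)$ tends to the coefficient of $t^a$ in $P_0$. For $2k-1\leq a\leq 3k-2$, the polynomial $P_0$ does not contribute, and $\epsilon^{-2}\kappa_a(\epsilon)$ tends to the coefficient of $t^{a-s}$ in $P_1$. The exponent $a-s$ runs from $\alpha$ to $\alpha+k-1$. So the $g$ limits have common kernel $K_0^\perp$ and form a basis of $K_0$. The claim follows from Proposition \ref{explicit} and semicontinuity of rank.
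\end{proof}

Let $r\geq 3$ and let $X\subseteq\PP^r$ be the rational normal curve, with $\HH^0(\OO_X(1))=\Pol_r$. Given $2g$ distinct points $x_i,y_i\in\C\subseteq X$, let $\ell_i$ be the line through $x_i$ and $y_i$. Any subscheme of length four in $X$ spans a $\PP^3$, so
$$Y:=X\cup\ell_1\cup\dots\cup\ell_g$$
is a nodal curve of arithmetic genus $g$ and degree $g+r$. From the exact sequences
$$0\to\bigoplus_i\OO_{\ell_i}(j-2)\to\OO_Y(j)\to\OO_X(j)\to 0$$
we get $\HH^0(\OO_Y(1))=\Pol_r$ and $\HH^1(\OO_Y(j))=0$ for $j\geq 1$. The next lemma is a form of the description of Koszul cohomology by symmetric products, compare \cite{V1}, \cite{AFPRW}, \cite{park}.

\begin{lem}\label{hermite}
Let $1\leq p<r$, and take $q=p-1$ and $k=r-p$. Then $\KK_{p,1}(Y,\OO_Y(1))$ is dual to the cokernel of $\delta_q^{(g)}$.
\end{lem}
\begin{proof}
We have $N=p+1$. An element of $\bigwedge^p\Pol_r\otimes\Pol_r$ is a polynomial $\Gamma(z_1;z_2,\dots,z_N)$ which is alternating in $z_2,\dots,z_N$ and has degree at most $r$ in each variable. Up to a nonzero scalar, its Koszul differential in $\bigwedge^{p-1}\Pol_r\otimes\Sym^2\Pol_r$ is
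$$\Theta(z_1,z_2;z_3,\dots,z_N):=\Gamma(z_1;z_2,z_3,\dots,z_N)+\Gamma(z_2;z_1,z_3,\dots,z_N),$$
where a quadric is represented by its polar form, a symmetric polynomial in $z_1,z_2$. Thus $\Gamma$ is a cycle for $Y$ if and only if all quadrics occurring as coefficients of $\Theta$ contain $Y$.\smallskip

These quadrics contain $X$ if and only if $\Gamma$ vanishes on $z_1=z_2$. Equivalently, $\Gamma=\Delta F$ with $\Delta=\prod_{i<j}(z_i-z_j)$ and $F\in R(N,r-p)$. In this case $\Theta=\Delta(F_1-F_2)$. A quadric through $X$ contains $\ell_i$ if and only if its polar form vanishes at $(x_i,y_i)$. Since $\Delta(x_i,y_i,z_3,\dots,z_N)\neq 0$, the cycles for $Y$ correspond to those $F$ such that the coefficients of $F_1-F_2$ are killed by all $\sigma(x_i,y_i)$. The boundaries are the fully alternating $\Gamma$, which correspond to symmetric $F$. Now apply Lemma \ref{dual} to the span of the $\sigma(x_i,y_i)$.
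\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Choose the points $x_i,y_i$ generally. Nodal curves are smoothable and line bundles on curves have unobstructed deformations, so $(Y,\OO_Y(1))$ deforms to a smooth curve $C$ with a line bundle $L$ of degree $g+r$. Nearby, $L$ is globally generated and nonspecial, and the spaces $\HH^0(L^{\otimes j})$ for $j=0,1,2$ form vector bundles over the base of the deformation. Hence $\dim\KK_{p,1}$ is upper semicontinuous. The space of pairs $(C,L)$ is irreducible, so by Lemma \ref{hermite} the general pair satisfies
$$\dim\KK_{p,1}(C,L)\leq\dim\mathrm{Coker}\,\delta^{(g)}_{p-1},$$
with $k=r-p\geq 5$ and $N=p+1$. The inequality $k\leq 2N$ reads $r\leq 3p+2$.\smallskip

In case (1), the cokernel is zero by Proposition \ref{secant}. In case (2), the same proposition shows that $\delta^{(g)}_{p-1}$ is injective. Its cokernel then has dimension
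$$p\binom{r}{p+1}-g\binom{r-1}{p-1}=\chi_p.$$
So $\dim\KK_{p,1}(C,L)\leq\chi_p$, and $\KK_{p-1,2}(C,L)=0$ by (\ref{euler}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{natural}]
Set $p_0:=\lfloor r/3\rfloor\geq 2$. Then $r-p_0=\lceil 2r/3\rceil\geq 5$ and $r\leq 3p_0+2$. Theorem \ref{curves}(1) gives $\KK_{p_0,1}(C,L)=0$. Once a term of the linear strand vanishes, so do all later terms.

For $1\leq p<p_0$ we have $r\geq 3p+3$ and $g\leq 3(r-p_0)+2\leq 3(r-p)-1$. Hence $\KK_{p-1,2}(C,L)=0$ by Theorem \ref{curves}(2).

Lastly, $3\lceil 2r/3\rceil$ is one of $2r$, $2r+1$, $2r+2$, so the hypothesis always holds for $g=2r+1$ and $g=2r+2$. Given $g\geq 15$, we may thus take $r=\lfloor(g-1)/2\rfloor$, for which $g+r=\lfloor(3g-1)/2\rfloor$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} K.\ Akin, D.\ Buchsbaum and J.\ Weyman, \emph{Schur functors and Schur complexes}, Adv.\ Math.\ \textbf{44} (1982), 207--278.

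\bibitem{AFPRW} M.\ Aprodu, G.\ Farkas, \c{S}.\ Papadima, C.\ Raicu and J.\ Weyman, \emph{Koszul modules and Green's conjecture}, Invent.\ Math.\ \textbf{218} (2019), 657--720.

\bibitem{AFPRW2} M.\ Aprodu, G.\ Farkas, \c{S}.\ Papadima, C.\ Raicu and J.\ Weyman, \emph{Topological invariants of groups and Koszul modules}, Duke Math.\ J.\ \textbf{171} (2022), 2013--2046.

\bibitem{AFRS} M.\ Aprodu, G.\ Farkas, C.\ Raicu and A.\ Suciu, \emph{The effective Chen ranks conjecture}, arXiv:2512.10160.

\bibitem{BE} E.\ Ballico and Ph.\ Ellia, \emph{The maximal rank conjecture for nonspecial curves in $\PP^n$}, Math.\ Z.\ \textbf{196} (1987), 355--367.

\bibitem{BM} J.\ Bandlow and G.\ Musiker, \emph{A new characterization for the $m$-quasiinvariants of $S_n$ and explicit basis for two row hook shapes}, J.\ Combin.\ Theory Ser.\ A \textbf{115} (2008), 1333--1357.

\bibitem{CV} O.\ Chalykh and A.\ Veselov, \emph{Commutative rings of partial differential operators and Lie algebras}, Comm.\ Math.\ Phys.\ \textbf{126} (1990), 597--611.

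\bibitem{farkas} G.\ Farkas, \emph{Syzygies and Koszul modules in geometry}, arXiv:2602.22493.

\bibitem{FK1} G.\ Farkas and M.\ Kemeny, \emph{The generic Green--Lazarsfeld secant conjecture}, Invent.\ Math.\ \textbf{203} (2016), 265--301.

\bibitem{FK2} G.\ Farkas and M.\ Kemeny, \emph{The resolution of paracanonical curves of odd genus}, Geom.\ Topol.\ \textbf{22} (2018), 4235--4257.

\bibitem{FV} G.\ Felder and A.\ Veselov, \emph{Polynomial solutions of the Knizhnik--Zamolodchikov equations and Schur--Weyl duality}, Int.\ Math.\ Res.\ Not.\ (2007).

\bibitem{kemeny} M.\ Kemeny, \emph{Universal secant bundles and syzygies of canonical curves}, Invent.\ Math.\ \textbf{223} (2021), 995--1026.

\bibitem{lazarsfeld} R.\ Lazarsfeld, \emph{A sampling of vector bundle techniques in the study of linear series}, Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 500--559.

\bibitem{LLP} J.\ Lee, L.\ Li and J.\ Park, \emph{Graded Betti numbers of general curves of large degree}, arXiv:2609.11161.

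\bibitem{PS} \c{S}.\ Papadima and A.\ Suciu, \emph{Vanishing resonance and representations of Lie algebras}, J.\ Reine Angew.\ Math.\ \textbf{706} (2015), 83--101.

\bibitem{park} J.\ Park, \emph{Syzygies of tangent-developable surfaces and K3 carpets via secant varieties}, Algebra Number Theory \textbf{19} (2025).

\bibitem{PW} S.\ Payne and T.\ Willwacher, \emph{The Prym--Green conjecture in even genera up to 30}, arXiv:2610.05646.

\bibitem{RSWY} C.\ Raicu, S.\ Sam, J.\ Weyman and F.\ Yang, \emph{Powers of binary forms and derived Hermite reciprocity}, preprint.

\bibitem{V1} C.\ Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J.\ Eur.\ Math.\ Soc.\ \textbf{4} (2002), 363--404.

\bibitem{V2} C.\ Voisin, \emph{Green's canonical syzygy conjecture for generic curves of odd genus}, Compos.\ Math.\ \textbf{141} (2005), 1163--1190.

\end{thebibliography}

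\end{document}
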